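\documentclass[twoside,reqno,12pt]{amsart}
\usepackage{amsfonts,amssymb,a4}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\Op}{\operatorname{Op}_h^w}
\newcommand{\p}{\partial}

\begin{document}

\title[Bounds on excited states]{Sharp bounds on excited states of semiclassical operators with double characteristics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find the optimal $L^p$ bounds, $1\le p\le\infty$, for eigenfunctions of non-self-adjoint semiclassical operators with an elliptic double characteristic, in every dimension and for all eigenvalues in a disc of fixed radius. The bound of Krupchyk and Uhlmann is the case of a disc of radius $\Oh(h)$. For $p\ge2$ we also obtain optimal bounds with no non-degeneracy assumption on the symbol.
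\end{abstract}

\maketitle

\section{Introduction and statement of results}

Consider first the Schr\"odinger operator $-h^2\Delta+V(x)$ on $\R^n$, $n\ge2$, with a real potential well such that $V\asymp|x|^2$, $|\nabla V|\asymp|x|$ and $V''\in L^\infty$. The size of an $L^2$-normalized eigenfunction $u$ with eigenvalue $z$ is governed by the ratio $z/h$. Koch and Tataru \cite{KT1} proved sharp $L^p$ estimates in terms of this ratio, and in particular
\begin{equation}\label{KT}
\|u\|_{L^\infty}\le \Oh(1)h^{-\frac n4}(1+z/h)^{\frac{n-2}4}.
\end{equation}
Estimates at a fixed energy for general real principal symbols were obtained in \cite{KTZ} and \cite{SZ}, extending those of Sogge \cite{So}. These results rest on the propagation of $u$ along bicharacteristics. For complex symbols there is a substitute when the operator is principally normal, see \cite{KT2}, but this condition fails already for $-h^2\Delta+e^{i\gamma}|x|^2$, $0<\gamma<\pi/2$.

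Our purpose is to determine what replaces \eqref{KT} for non-self-adjoint operators
\begin{equation}\label{P}
P=\Op(p_0)+h\Op(p_1)\quad\text{on}\quad\R^n,\quad n\ge1.
\end{equation}
Here $\Op$ is the semiclassical Weyl quantization, see \cite{Zw}, and $p_0(X)$, $p_1(X;h)$ are smooth complex valued functions of $X=(x,\xi)\in\R^{2n}$. We always assume that, uniformly in $h\in(0,1]$,
\begin{equation}\label{H1}
\p^\alpha p_0,\ \p^\alpha p_1\in L^\infty(\R^{2n})\ \text{ for }|\alpha|\ge2,\qquad |p_1|\le C\langle X\rangle^2,
\end{equation}
and that
\begin{equation}\label{H2}
\Re p_0(X)\ge\langle X\rangle^2/C,\quad |X|\ge C.
\end{equation}
In the first theorem we also assume that
\begin{equation}\label{H3}
|X|^2/C\le\Re p_0(X)\le|p_0(X)|\le C|X|^2,\quad X\in\R^{2n}.
\end{equation}
Thus the origin is the only zero of $\Re p_0$, it is a double zero of $p_0$, and the quadratic approximation there has a positive definite real part. These are the hypotheses of Krupchyk and Uhlmann \cite{KU}.

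\textbf{Example.} All three conditions hold for $-h^2\Delta+V$ when $V$ is smooth and complex valued, its derivatives of order at least two are bounded, and $|x|^2/C\le\Re V\le|V|\le C|x|^2$.

It was shown in \cite{KU}, for $n\ge2$, that normalized eigenfunctions with eigenvalues $z=\Oh(h)$ satisfy
\begin{equation}\label{KU}
\|u\|_{L^p}\le\Oh(1)h^{\frac n{2p}-\frac n4},\quad 2\le p\le\infty.
\end{equation}
For analytic symbols, White \cite{Wh} extended \eqref{KU} to $1\le p\le\infty$ and to quadratic approximations that are elliptic only along their singular spaces. Both works are restricted to $z=\Oh(h)$. We remove this restriction. Throughout the paper we write
\[
\theta=\frac12-\frac1p,\qquad
\rho_n(p)=\max\Big(-\frac{n\theta}2,\ \frac{n\theta}6,\ \frac{(n-1)\theta}4,\ \frac{n\theta}2-\frac14\Big).
\]

\begin{thm}\label{main}
Assume \eqref{H1}, \eqref{H2} and \eqref{H3}. There are $\delta,h_0>0$ such that if $0<h\le h_0$, $|z|\le\delta$, $Pu=zu$ and $\|u\|_{L^2}=1$, then
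\begin{equation}\label{mainest}
\|u\|_{L^p}\le\Oh(1)\,h^{\frac n{2p}-\frac n4}\Big(1+\frac{|z|}h\Big)^{\rho_n(p)},\quad1\le p\le\infty,
\end{equation}
uniformly in $h$, $z$ and $u$. If $p_1=0$ and $\p_\xi^2p_0$ is constant, as in the example above, then \eqref{mainest} holds uniformly for all $z\in\C$.
\end{thm}

The first entry in the definition of $\rho_n(p)$ is the largest when $p\le2$. For $p\ge2$ and $n\ge3$, the maximum is the third entry up to $p=\frac{2(n+1)}{n-1}$ and the fourth beyond it. For $n=2$ it is the second entry up to $p=8$ and the fourth beyond it, and for $n=1$ it is always the second.

The estimate has a weighted form, which extends \cite[Corollary 1.2]{KU}.

\begin{cor}\label{cor}
In Theorem \ref{main}, put $E=h+|z|$. For all $\alpha,\beta\in\N^n$, the bound \eqref{mainest} also holds for $(E^{-1/2}x)^\alpha(E^{-1/2}h\p_x)^\beta u$.
\end{cor}

For $p\ge2$, Theorem \ref{main} is a special case of the next result, in which \eqref{H3} is dropped altogether and $u$ need not be an eigenfunction.

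\begin{thm}\label{general}
Assume \eqref{H1} and \eqref{H2}, and let $C_0>0$. Let $K\subset\C$ be compact, and let $0\le d\le n$ be an integer such that $\Re\p_\xi^2p_0$ has at least $d$ positive eigenvalues at each point of $p_0^{-1}(K)$. There is $h_0>0$ such that if $0<h\le h_0$, $z\in K$, $h\le E\le1$ and
\begin{equation}\label{grad}
|\nabla p_0|^2\le C_0(E+|p_0-z|)\quad\text{on}\quad\R^{2n},
\end{equation}
then for $2\le p\le\infty$ and $u\in\Sc(\R^n)$ we have, uniformly in $h$, $z$, $E$ and $u$,
\begin{equation}\label{genest}
\|u\|_{L^p}\le\Oh(1)\,h^{-(n-\frac d2)\theta}\Big(\frac Eh\Big)^{\rho_d(p)}\sum_{j=0}^n(h^2E)^{-j/3}\|(P-z)^ju\|_{L^2}.
\end{equation}
\end{thm}

Condition \eqref{grad} always holds with $E=1$ and a suitable $C_0$. This gives a bound at fixed energy for arbitrary complex symbols satisfying \eqref{H1} and \eqref{H2}. Suppose next that
\begin{equation}\label{sector}
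|\Im p_0|\le C\Re p_0.
\end{equation}
The inequality $|\nabla f|^2\le2\|f''\|_{L^\infty}f$ for $f\ge0$, applied to $f=C\Re p_0\pm\Im p_0$, gives $|\nabla p_0|^2\le\Oh(1)|p_0|$. We may then take $E=\min(1,h+|z|)$, and normalized eigenfunctions with $z\in K$ satisfy
\begin{equation}\label{secest}
\|u\|_{L^p}\le\Oh(1)\,h^{-(n-\frac d2)\theta}(1+|z|/h)^{\rho_d(p)}.
\end{equation}
In particular, when $d=n$ and $p\ge2$, the bounds \eqref{KU} and \eqref{mainest} persist for wells that are degenerate to any order in $x$, or are not isolated.

All of these exponents are optimal.

\begin{thm}\label{sharp}
\emph{(i)} Let $0<\gamma<\pi/2$ and $2\le p\le\infty$, and let $\mathcal E_l$, $l\in\N$, be the eigenspace of $-\Delta+e^{i\gamma}|x|^2$ on $\R^n$ for the eigenvalue $e^{i\gamma/2}(2l+n)$. Then
\[
\sup_{0\ne u\in\mathcal E_l}\frac{\|u\|_{L^p}}{\|u\|_{L^2}}\asymp(1+l)^{\max\left(\frac{(n-1)\theta}4,\,\frac{n\theta}2-\frac14\right)}.
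\]

\emph{(ii)} Let $1\le d\le n$ and $2\le p\le\infty$, or let $d=n$ and $1\le p\le\infty$. There is an operator \eqref{P} satisfying \eqref{H1}, \eqref{H2}, \eqref{sector}, and also \eqref{H3} if $d=n$, with the following properties. The matrix $\Re\p_\xi^2p_0$ has at least $d$ positive eigenvalues everywhere, and along a sequence $h\to0$ there are normalized eigenfunctions with $z\to0$, $|z|/h\to\infty$ and
\[
\|u\|_{L^p}\ge h^{-(n-\frac d2)\theta}(1+|z|/h)^{\rho_d(p)}/C.
\]
\end{thm}

\textbf{Remark.} By (i), the exponent $(n-2)/4$ in \eqref{KT} jumps to $(n-1)/4$ under an arbitrarily small rotation of the harmonic potential. For $n\ge3$ the rotated oscillator saturates \eqref{mainest} at every eigenvalue and for every $p\ge2$. For $n=1$, $p>2$, and for $n=2$, $2<p<8$, our extremal operator is not a Schr\"odinger operator, and we make no claim of optimality within that subclass.

\textbf{Remark.} Some restriction $|z|\le\delta$ is needed in Theorem \ref{main}, see the end of Section \ref{secsharp}. Our results do not contain those of \cite{Wh}, since symbols of Kramers--Fokker--Planck type do not satisfy \eqref{grad} with $E=\Oh(h)$.

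The exponents can be explained as follows. Rescale to $h=1$, let $a$ be the resulting symbol of $h^{-1}(P-z)$, and put $R=(E/h)^{1/2}$. Where $u$ is concentrated we have $|\nabla a|\lesssim R$. Suppose that $|\p_\xi a|\asymp\nu$ there. On a ball of radius $r$ in $x$, freezing the coefficients costs $Rr$, and cutting off costs $\nu/r$. With the best choice $r=(\nu/R)^{1/2}$, the Fourier transform of the localized function lies within distance $1/r$ of a convex hypersurface of diameter $\nu$. The Stein--Tomas theorem then gives the bound $R^{1/4}\nu^{n\theta-3/4}$ for $\theta\ge1/(n+1)$. The extreme cases are $\nu=R$ and the Airy scale $\nu=R^{1/3}$.

Freezing coefficients on small balls is a familiar device for rough metrics, see \cite{BC} and \cite{Sm}. The decomposition near turning points goes back to \cite{KT1}, and our use of wave packets is in the spirit of \cite{Ta} and \cite{KT2}. The main points here are to choose the scales for an arbitrary complex symbol, in Proposition \ref{scales}, and to sum over them without a logarithmic loss, in Proposition \ref{model}. Section \ref{secproof} contains the upper bounds and Section \ref{secsharp} the examples.

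\section{Proof of Theorems \ref{main} and \ref{general}}\label{secproof}

Until Subsection \ref{conclude} we take $h=1$. We are given $R\ge1$ and an operator $A=a^w(x,D)$ whose symbol satisfies
\begin{equation}\label{A1}
|\p_x^\alpha\p_\xi^\beta a|\le C_{\alpha\beta}R^{-\max(|\beta|-2,0)},\quad|\alpha|+|\beta|\ge2.
\end{equation}
Constants may depend on $n$, $p$ and the constants in the hypotheses, but never on $R$.

\subsection{Testing against wave packets}
For $Y=(y,\eta)\in\R^{2n}$, $r>0$ and $\chi\in\Sc(\R^n)$, let
\[
\chi_{Y,r}(x)=e^{ix\cdot\eta}\chi((x-y)/r).
\]
We fix a real $\varphi\in\Sc(\R^n)$ such that $\varphi\ge1$ on the unit ball and $\hat\varphi$ is supported in the unit ball.

\begin{prop}\label{packet}
Let $N\in\N$ and $R^{-1}\le r\le1$, let $\chi$ range over a bounded subset of $\Sc$, and put
\[
M=r|\p_xa(Y)|+r^{-1}|\p_\xi a(Y)|+r^{-2}.
\]
There are $\chi^0,\dots,\chi^N$, depending on $a,Y,r,\chi$ but lying in a fixed bounded subset of $\Sc$, such that
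\[
a(Y)^N(u,\chi_{Y,r})=\sum_{j=0}^NM^{N-j}(A^ju,\chi^j_{Y,r}),\quad u\in\Sc'(\R^n).
\]
\end{prop}

\begin{proof}
Let $b(x,\xi)=M^{-1}(a(y+rx,\eta+\xi/r)-a(Y))$. Then $b(0)=0$, $|\nabla b(0)|\le1$, and by \eqref{A1} all higher derivatives of $b$ are uniformly bounded. Hence the operators $\bar b^w$ are equicontinuous on $\Sc$. The covariance of the Weyl quantization gives
\[
(A-a(Y))^*\chi_{Y,r}=M(\bar b^w\chi)_{Y,r}.
\]
Expanding $a(Y)^N=(A-(A-a(Y)))^N$, we obtain the claim with $\chi^j=\binom Nj(-\bar b^w)^{N-j}\chi$.
\end{proof}

\begin{prop}\label{local}
Assume that for some $C_1\ge1$ we have $|a(Y)|\ge|Y|^2/C$ and $|\nabla a(Y)|\le C|Y|$ when $|Y|\ge C_1R$. If $Au=0$ and $\|u\|_{L^2}=1$, then $u\in\Sc$, $\|u\|_{L^p}\le CR^{-n\theta}$ for $1\le p\le2$, and
\[
\|(x/R)^\alpha(\p_x/R)^\beta u\|_{L^p}\le C_{\alpha\beta}(\|u\|_{L^p}+1),\quad1\le p\le\infty.
\]
\end{prop}

\begin{proof}
Proposition \ref{packet} with $r=1$ gives $|(u,\varphi_{Y,1})|\le C_N|Y|^{-N}$ for $|Y|\ge C_1R$. In the inversion formula
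\[
u=(2\pi)^{-n}\|\varphi\|_{L^2}^{-2}\int(u,\varphi_{Y,1})\varphi_{Y,1}\,dY,
\]
let $u_1$ and $u_2$ be the contributions of $|Y|\le C_1R$ and $|Y|>C_1R$. Then $u_2$ is uniformly bounded in $\Sc$. The Fourier transform of $u_1$ is supported in $|\xi|\le2C_1R$, and $|\p^\beta u_1(x)|\le C_{\beta N}|x|^{-N}$ for $|x|\ge2C_1R$. The first estimate follows from H\"older's inequality on $|x|\le2C_1R$, and the second from Bernstein's inequality for $u_1$.
\end{proof}

\subsection{An estimate with constant coefficients}
We use the Stein--Tomas theorem in the following form, see \cite[Chapter IX, \S2]{St}. If $\Sigma$ is a compact piece of a smooth graph in $\R^d$, $d\ge2$, with non-vanishing Gaussian curvature, and $\frac1{d+1}\le\theta\le\frac12$, then
\begin{equation}\label{ST}
\Big\|\int_\Sigma e^{ix\cdot\xi}f(\xi)\,dS(\xi)\Big\|_{L^p(\R^d)}\le C\|f\|_{L^2(\Sigma)}.
\end{equation}
The constant is uniform for graphs over a fixed ball with uniformly bounded derivatives and curvature bounded away from zero. When $d=1$, $\Sigma$ is a point, $p=\infty$, and \eqref{ST} is trivial.

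\begin{prop}\label{const}
Let $d\ge1$, $\frac1{d+1}\le\theta\le\frac12$ and $0<\varepsilon\le1$. Let $b\in C^\infty(\R^d;\C)$ satisfy $\Re b''\ge1/C$ and $|\p^\beta b|\le C_\beta$ for $|\beta|\ge2$. Assume that
\[
|b|^{1/2}+|\nabla b|+\varepsilon^{1/2}\ge1\quad\text{on }\R^d,\quad\text{with equality at }0.
\]
Then
\[
\|v\|_{L^p(\R^d)}\le C\varepsilon^{1/2}\Big\|\Big(1+\frac{|b(\xi)|}{\varepsilon\langle\xi\rangle}\Big)^d\hat v\Big\|_{L^2(\R^d)}.
\]
\end{prop}

\begin{proof}
We may split $\hat v$ into finitely many pieces by sharp cutoffs. Since $\Re b\ge|\xi|^2/C-|\xi|-1$, the set $\Omega=\{|b|\le1/16\}$ lies in a fixed ball, and $|b|\ge\langle\xi\rangle^2/C$ off $\Omega$. As $\langle\xi\rangle^{-d}\in L^{1/\theta}(\R^d)$, the Hausdorff--Young and H\"older inequalities take care of the part of $\hat v$ off $\Omega$. They also take care of the part on $\Omega$ if $\varepsilon\ge1/16$.

If $\varepsilon<1/16$, then $|\nabla b|\ge1/2$ on $\Omega$. Fix $c>0$ so small that $g_\pm=\Re b\pm c\Im b$ satisfy $g_\pm''\ge1/C$. At each point of $\Omega$, one of $|\nabla g_\pm|$ is at least $1/C$. We may therefore assume that $\hat v$ is supported in $\Omega'=\Omega\cap\{|\nabla g|\ge1/C\}$, where $g$ is one of $g_\pm$. Each set $\Omega'\cap\{g=t\}$ is covered by a bounded number of graphs to which \eqref{ST} applies uniformly. By the coarea formula and the Minkowski and Cauchy--Schwarz inequalities,
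\begin{align*}
\|v\|_{L^p}&\le C\int\|\hat v\|_{L^2(\Omega'\cap\{g=t\})}\,dt\\
&\le C\Big(\int\frac{dt}{(1+|t|/\varepsilon)^2}\Big)^{1/2}\|(1+|g|/\varepsilon)\hat v\|_{L^2}.
\end{align*}
The last integral equals $2\varepsilon$, and $|g|\le C|b|/\langle\xi\rangle$ on $\Omega$.
\end{proof}

\subsection{Choosing the scales}
Let $1\le d\le n$ and $k=n-d$. Write $x=(x',x'')$ and $\xi=(\xi',\xi'')$ in $\R^d\times\R^k$; the letters $\tau,\sigma$ denote values of $\xi''$. Theorem \ref{main} needs only $k=0$, in which case these variables and the integrations in them are to be omitted. In addition to \eqref{A1}, we now assume that on $\R^{2n}$,
\begin{gather}
\Re\p_{\xi'}^2a\ge1/C,\label{A2}\\
|\nabla a|\le C(R+|a|^{1/2}).\label{A3}
\end{gather}
Put $s=R^{1/3}$ and
\[
m=|a|^{1/2}+|\p_\xi a|+s,\qquad m'=|a|^{1/2}+|\p_{\xi'}a|,
\]
and define continuous functions of $(y,\tau)\in\R^n\times\R^k$ by
\begin{align*}
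\nu&=\min_{\xi'}m(y,\xi',\tau),& r&=\min\big(1,(\nu/R)^{1/2}\big),\\
\mu&=\min_{\xi'}m'(y,\xi',\tau)+(R\nu)^{1/4},& W&=\nu/\mu.
\end{align*}
The minima exist by \eqref{A2}. Since $\nu\ge s$, we have
\begin{equation}\label{elem}
s^{-1}\le r\le1,\qquad s\le(Rr)^{1/2}\le(R\nu)^{1/4}\le\nu,\qquad W\ge1/2.
\end{equation}
If $k=0$, then also $W\le1$.

\begin{prop}\label{scales}
\emph{(a)} If $|\sigma-\tau|\le2s$, then $\nu(y,\sigma)\asymp\nu(y,\tau)$ and $r(y,\sigma)\asymp r(y,\tau)$. If $|x-y|\le Cr(y,\tau)$, then each of $r,\nu,\mu,W$ has comparable values at $(x,\tau)$ and $(y,\tau)$.

\emph{(b)} For all $x$ and $\tau$, with $r=r(y,\tau)$,
\[
\int_{|x-y|\le r}r^{-n}\,dy\ge\frac1C,\qquad\int_{\R^n}\Big\langle\frac{x-y}r\Big\rangle^{-2n}r^{-n}\,dy\le C.
\]

\emph{(c)} For all $x$ and all $L\ge R$, we have $\int_{|\tau|\le L}W(x,\tau)\,d\tau\le CL^k$.
\end{prop}

\begin{proof}
(a) For $X=(x,\xi)$ and $Y=(y,\eta)$, Taylor's formula and \eqref{A3} give
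\begin{equation}\label{taylor}
m(X)\le C\big(m(Y)+(R|x-y|)^{1/2}+|X-Y|\big),
\end{equation}
and the same holds for $m'$ when $\xi=\eta$. Using \eqref{elem}, we get
\begin{equation}\label{nu}
\nu(x,\sigma)\le C\nu(y,\tau)\Big(1+\frac{|x-y|}{r(y,\tau)}\Big)+C|\sigma-\tau|.
\end{equation}
This proves the first claim. Now fix $\tau$ and omit it. By \eqref{nu},
\begin{equation}\label{r}
r(x)^2\le Cr(y)\big(r(y)+|x-y|\big).
\end{equation}
If $|x-y|\le Cr(y)$, this gives $r(x)\le Cr(y)$. Exchanging $x$ and $y$ in \eqref{r}, we then get $r(y)^2\le Cr(x)r(y)$. Thus $r(x)\asymp r(y)$, and \eqref{nu} gives $\nu(x)\asymp\nu(y)$. Finally, \eqref{taylor} for $m'$ and \eqref{elem} give $\mu(x)\asymp\mu(y)$.

(b) By (a), $r(y)\asymp r(x)$ when $|x-y|\le r(x)$. This proves the lower bound, and controls the contribution of this ball to the second integral. When $|x-y|\ge r(x)$, we have $r(y)^2\le Cr(x)|x-y|$ by \eqref{r}. The integrand is then at most $Cr(x)^{n/2}|x-y|^{-3n/2}$, whose integral over this region is $\Oh(1)$.

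(c) We may assume $k\ge1$. Fix $x$, omit it, and let $\Omega_T=\{|\tau|\le L:W(\tau)\ge T\}$. It suffices to show that $|\Omega_T|\le CT^{-2}L^k$ for all $T$ larger than some constant. For $\tau\in\Omega_T$, choose a point $Z_\tau=(x,\xi'(\tau),\tau)$ where the minimum of $m'$ is attained. Then
\begin{equation}\label{small}
|a(Z_\tau)|^{1/2}+|\p_{\xi'}a(Z_\tau)|+s\le\nu(\tau)/T.
\end{equation}
Since $m(Z_\tau)\ge\nu(\tau)$, it follows that $|\p_{\xi''}a(Z_\tau)|\ge\nu(\tau)/2$. By \eqref{A3} and \eqref{small}, $\nu(\tau)\le CR$.

Fix $\tau\in\Omega_T$, write $\nu=\nu(\tau)$, and let $B$ be the ball with center $\tau$ and radius $c\nu$, where $c>0$ is a small constant. On $B$ we have $\nu(\sigma)\le C\nu$ by \eqref{nu}. Hence \eqref{A2} and \eqref{small} imply
\[
|Z_{\sigma_1}-Z_{\sigma_2}|\le C(|\sigma_1-\sigma_2|+\nu/T),\quad\sigma_1,\sigma_2\in\Omega_T\cap B.
\]
For $c$ small and $T$ large, there is therefore an index $j$ with $|\p_{\xi''_j}a(Z_\sigma)|\ge\nu/(4k)$ for all $\sigma\in\Omega_T\cap B$. Suppose that $\sigma_1,\sigma_2\in\Omega_T\cap B$ differ only in the $j$th coordinate, by $t$. Taylor's formula for $a(Z_{\sigma_1})-a(Z_{\sigma_2})$ and \eqref{small} give
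\[
\nu|t|\le C(|t|+\nu/T)^2.
\]
As $|t|\le2c\nu$, for small $c$ this forces $|t|\le C\nu/T^2$. By Fubini's theorem, $|\Omega_T\cap B|\le CT^{-2}|B|$. By Vitali's lemma, $\Omega_T$ is covered by balls $B$ of this kind such that the concentric balls of one fifth the radius are disjoint. All of them lie in $|\tau|\le L+CR$, and summing over them completes the proof.
\end{proof}

\subsection{Summing the local estimates}

\begin{prop}\label{model}
Assume \eqref{A1}, \eqref{A2} and \eqref{A3}, and let $\frac1{d+1}\le\theta\le\frac12$ and $L\ge R$. If $u\in\Sc(\R^n)$ and $\hat u$ is supported in $|\xi''|\le L$, then
\[
\|u\|_{L^p}\le CL^{k\theta}\,\Gamma\sum_{j=0}^dR^{-2j/3}\|A^ju\|_{L^2},
\]
where $\Gamma=\max(R^{d\theta/3},R^{d\theta-1/2})=R^{2\rho_d(p)}$. If $m\ge R/C$ on $\R^{2n}$, one can take $\Gamma=R^{d\theta-1/2}$.
\end{prop}

\begin{proof}
\emph{Step 1.} Introduce the weight
\[
w(y,\xi)=1+\frac{r(y,\xi'')|a(y,\xi)|}{m(y,\xi)}.
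\]
We claim that for all $y$, $\sigma$ and $g\in\Sc(\R^d)$,
\begin{equation}\label{slice}
\|g\|_{L^p(\R^d)}\le C\,\Gamma\,W(y,\sigma)^\theta\|w(y,\cdot,\sigma)^d\hat g\|_{L^2(\R^d)}.
\end{equation}
Fix $y,\sigma$ and let $\xi_0'$ minimize $m'$. By \eqref{A2},
\[
|\xi'-\xi_0'|\le C(m'(\xi')+m'(\xi_0'))\le Cm(\xi').
\]
In particular, the minimum of $m$ is attained within distance $C\nu$ of $\xi_0'$. Together with \eqref{taylor}, this shows that
\begin{equation}\label{m}
m(\xi')\asymp\nu+|\xi'-\xi_0'|.
\end{equation}

If $\nu\ge C_2R$ with $C_2$ large, then $r=1$, and $m\le C|a|^{1/2}$ by \eqref{A3}. Thus $w\ge\langle\xi'-\xi_0'\rangle/C$. Since $\Gamma\ge1$ and $W\ge1/2$, the claim follows from the Hausdorff--Young and H\"older inequalities.

If $\nu\le C_2R$, then $r\asymp(\nu/R)^{1/2}$ and $\mu\le2\nu\le CR$. By \eqref{A1}, \eqref{A2} and the definition of $\mu$, Proposition \ref{const} applies to
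\[
b(\zeta)=\mu^{-2}a(y,\xi_0'+\mu\zeta,\sigma),\qquad\varepsilon=(R\nu)^{1/2}\mu^{-2}.
\]
By \eqref{m}, we have $1+|b(\zeta)|/(\varepsilon\langle\zeta\rangle)\le Cw$ at $\xi'=\xi_0'+\mu\zeta$. Undoing the scaling, we obtain \eqref{slice} with a constant
\[
C\mu^{d\theta}\varepsilon^{1/2}=CR^{1/4}\nu^{d\theta-3/4}W^{1-d\theta}\le C\,\Gamma\,W^\theta.
\]
Here we used $1-d\theta\le\theta$, $W\ge1/2$ and $R^{1/3}\le\nu\le C_2R$, or $\nu\asymp R$ when $m\ge R/C$.

\emph{Step 2.} Take a real $0\ne\psi\in C_0^\infty(\R^k)$ supported in the unit ball, and let
\[
u_\tau=\psi\Big(\frac{D''-\tau}s\Big)u,\quad G_\tau=\Big\langle\frac{D''-\tau}s\Big\rangle^{-2k},\quad F_\tau=\sum_{j=0}^dR^{-4j/3}|G_\tau A^ju|^2.
\]
When $k=0$, this means $u_\tau=u$ and $G_\tau=1$. Fix $y,\tau$ and put
\[
r=r(y,\tau),\quad v(x)=\varphi\Big(\frac{x-y}r\Big)u_\tau(x),\quad\Lambda(x)=\Big\langle\frac{x-y}r\Big\rangle^{-n}.
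\]
We shall prove that
\begin{equation}\label{frozen}
\|w(y,\cdot)^d\hat v\|_{L^2(\R^n)}^2\le C\int\Lambda^2F_\tau\,dx.
\end{equation}
Since $1/r\le s$, the function $\hat v$ is supported in $|\eta''-\tau|\le2s$. Let $\eta$ lie in this set and $Y=(y,\eta)$. Proposition \ref{scales}(a) gives $r(y,\eta'')\asymp r$ and $Rr^2\le\nu(y,\tau)\le Cm(Y)$. By \eqref{A3} and \eqref{elem}, with $M$ as in Proposition \ref{packet}, we get
\begin{equation}\label{M}
M\le Cm(Y)/r,\qquad r/m(Y)\le C(R\nu(y,\tau))^{-1/2}\le CR^{-2/3}.
\end{equation}

A multiplier $f((D''-\tau)/s)$ sends $\chi_{Y,r}$ to $\tilde\chi_{Y,r}$, where
\[
\tilde\chi=f\Big(\frac{\eta''-\tau}s+\frac{D''}{rs}\Big)\chi.
\]
For $f=\psi$ and for $f=\langle\cdot\rangle^{2k}$, the profile $\tilde\chi$ stays in a bounded subset of $\Sc$ when $\chi$ does, because $rs\ge1$. We apply Proposition \ref{packet}, with $N=0$ and $N=d$, to $\hat v(\eta)=(u,\psi((D''-\tau)/s)\varphi_{Y,r})$, and insert $1=G_\tau^{-1}G_\tau$ in each resulting pairing. By \eqref{M}, $w(Y)^d|\hat v(\eta)|$ is bounded by a sum of $d+2$ terms of the form
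\[
CR^{-2j/3}|(G_\tau A^ju,\chi_{Y,r})|,\quad0\le j\le d,
\]
where $\chi$ depends on $\eta$ but lies in a fixed bounded subset of $\Sc$. The Fourier transform of $\langle x\rangle^n\chi$ is $\Oh(\langle\xi\rangle^{-n-1})$, so for $f\in L^2$,
\[
|(f,\chi_{Y,r})|\le C\int r^n\langle r(\eta-\xi)\rangle^{-n-1}|\widehat{\Lambda f}(\xi)|\,d\xi.
\]
Young's inequality and Plancherel's theorem now give \eqref{frozen}.

\emph{Step 3.} Let $\mathcal W(y,\tau)=\int_{|\sigma-\tau|\le2s}W(y,\sigma)\,d\sigma$, and let $\tilde v(x',\sigma)$ be the Fourier transform of $v$ in $x''$. Note that $1/p'=1/2+\theta$. By the Hausdorff--Young and Minkowski inequalities, followed by \eqref{slice} and H\"older's inequality,
\[
\|v\|_{L^p}\le C\|\tilde v\|_{L^{p'}_\sigma L^p_{x'}}\le C\,\Gamma\,\mathcal W(y,\tau)^\theta\|w(y,\cdot)^d\hat v\|_{L^2}.
\]
On the ball $B_y=\{|x-y|\le r(y,\tau)\}$ we have $|u_\tau|\le|v|$, and $\mathcal W(x,\tau)\asymp\mathcal W(y,\tau)$ by Proposition \ref{scales}(a). Thus $f_\tau=\mathcal W(\cdot,\tau)^{-\theta}u_\tau$ satisfies
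\[
\|f_\tau\|_{L^p(B_y)}^2\le C\,\Gamma^2\int\Lambda^2F_\tau\,dx.
\]
We integrate this against $r(y,\tau)^{-n}dy$. Minkowski's inequality in $L^{p/2}$ and both parts of Proposition \ref{scales}(b) give
\begin{equation}\label{ftau}
\|f_\tau\|_{L^p(\R^n)}^2\le C\int\|f_\tau\|_{L^p(B_y)}^2\frac{dy}{r(y,\tau)^n}\le C\,\Gamma^2\int F_\tau\,dx.
\end{equation}
When $k=0$ we have $\mathcal W=W\asymp1$, and the proof is finished.

\emph{Step 4.} Let $k\ge1$, and let $\check\psi$ be the inverse Fourier transform of $\psi$. Then
\[
u_\tau(x)=\int_{\R^k}e^{it\cdot\tau}s^k\check\psi(st)u(x',x''-t)\,dt.
\]
We apply the Hausdorff--Young inequality in the dual variables $t,\tau$ and take the $L^p$ norm in $x$. This gives $s^{k/p'}\|u\|_{L^p}\le C\|u_\tau(x)\|_{L^p_xL^{p'}_\tau}$. Now $u_\tau=0$ for $|\tau|>2L$, and Proposition \ref{scales}(c) shows that $\int_{|\tau|\le2L}\mathcal W(x,\tau)\,d\tau\le C(sL)^k$ for every $x$. By the H\"older and Minkowski inequalities and \eqref{ftau},
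\[
s^{k/p'}\|u\|_{L^p}\le C(sL)^{k\theta}\|f_\tau(x)\|_{L^2_\tau L^p_x}\le C(sL)^{k\theta}\,\Gamma\Big(\iint F_\tau\,dx\,d\tau\Big)^{1/2}.
\]
The double integral equals $Cs^k\sum_jR^{-4j/3}\|A^ju\|_{L^2}^2$, and the powers of $s$ cancel.
\end{proof}

\subsection{Returning to the semiclassical operator}\label{conclude}
The unitary operator $Uu(x)=h^{n/4}u(h^{1/2}x)$ conjugates $\Op(f)$ to the Weyl quantization, with $h=1$, of $f(h^{1/2}X)$. Moreover, $\|u\|_{L^p}=h^{-n\theta/2}\|Uu\|_{L^p}$.

\begin{proof}[Proof of Theorem \ref{general}]
We use the standard calculus of \cite[Chapter 4]{Zw}. By compactness, it suffices to consider $z$ in a small neighborhood of a given $z_0\in K$. The set $p_0^{-1}(z_0)$ is compact by \eqref{H2}. Take finitely many $\chi_l\in C_0^\infty(\R^{2n})$, each supported in a small neighborhood of a point of this set, with $\sum\chi_l=1$ near the set. Let $B_l=\psi_l(hD)\Op(\chi_l)$, where $\psi_l\in C_0^\infty(\R^n)$ equals $1$ near the $\xi$-projection of the support of $\chi_l$. The elliptic parametrix construction gives
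\[
1-\sum B_l=\Op(e_1)(P-z)^n+h^n\Op(e_2),\quad e_1,e_2\in S(\langle X\rangle^{-2n}).
\]
By Sobolev's embedding, operators with symbols in this class are $\Oh(h^{-n\theta})$ from $L^2$ to $L^p$. Since $h^{-n\theta}(h^2E)^{n/3}\le1$, the $L^p$ norm of $(1-\sum B_l)u$ is bounded by the right hand side of \eqref{genest}. The same embedding applied to $B_l$ settles the case $d=0$.

Let $d\ge1$. As $\rho_d$ is linear in $\theta$ on $[0,\frac1{d+1}]$, H\"older's inequality reduces us to $\theta\ge\frac1{d+1}$. We must estimate $Bu$, where $B$ is one of the $B_l$, attached to a point $X_0\in p_0^{-1}(z_0)$. After a translation in phase space and a rotation in $x$, we may assume that $X_0=0$ and $\Re\p_{\xi'}^2p_0(0)>0$.

We first modify the symbol away from $0$. Let $Q(\xi')$ be the second order Taylor polynomial of $p_0(0,\xi',0)$ at $\xi'=0$, and let $\chi\in C_0^\infty(\R^d)$ equal $1$ on the unit ball. For small $c>0$, let $\kappa$ be a smooth compactly supported map of the variables $(x,\xi'')$, equal to the identity near $0$, with $|\kappa|\le c^3$. Write $p_0^\kappa$ for $p_0$ with $(x,\xi'')$ replaced by $\kappa(x,\xi'')$, and set
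\[
\tilde p_0=Q(\xi')+\chi(\xi'/c)\big(p_0^\kappa-Q(\xi')\big).
\]
Then $\tilde p_0=p_0$ near $0$, and $\tilde p_0$ satisfies \eqref{H1}. We have $\p_{\xi'}^\beta(\tilde p_0-Q)=\Oh(c^{3-|\beta|})$ for $|\beta|\le2$. Hence $\Re\p_{\xi'}^2\tilde p_0\ge1/C$ once $c$ is fixed small enough.

Next, $\tilde p_0$ satisfies \eqref{grad} with a new constant when $z$ is close to $z_0$. To see this, note that $|\nabla\tilde p_0|\le C\langle\xi'\rangle$. If $\nabla p_0(0)\ne0$, then \eqref{grad} at the origin forces $E\ge1/C$, and the claim follows from $\langle\xi'\rangle^2\le C(1+|\tilde p_0-z|)$. If $\nabla p_0(0)=0$, then $\Re(\tilde p_0-z)\ge\langle\xi'\rangle^2/C$ for $|\xi'|\ge c$. For $|\xi'|<c$ we have $\tilde p_0=p_0^\kappa$, and the claim follows from \eqref{grad} by the chain rule.

Let $\tilde p_1$ be $p_1$ multiplied by a compactly supported cutoff equal to $1$ near $0$, and let $\tilde P=\Op(\tilde p_0+h\tilde p_1)$. We choose the partition above so fine that each $\chi_l$ is supported in an open set where the symbols of $P$ and the corresponding $\tilde P$ agree. For small $h$, the symbol
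\[
a(X)=h^{-1}(\tilde p_0+h\tilde p_1-z)(h^{1/2}X)
\]
satisfies \eqref{A1}, \eqref{A2} and \eqref{A3} with $R=(E/h)^{1/2}\le h^{-1/2}$. Proposition \ref{model}, applied to $UBu$ with $L=Ch^{-1/2}$, yields
\[
\|Bu\|_{L^p}\le Ch^{-(n+k)\theta/2}(E/h)^{\rho_d(p)}\sum_{j=0}^d(h^2E)^{-j/3}\|(\tilde P-z)^jBu\|_{L^2}.
\]
Here $(n+k)/2=n-d/2$. Finally, $(\tilde P-z)^jB=(P-z)^jB+\Oh(h^\infty)$ on $L^2$, and
\[
(P-z)^jB=\sum_{i=0}^j\binom ji(\operatorname{ad}_P^{\,j-i}B)(P-z)^i,\qquad\|\operatorname{ad}_P^{\,i}B\|_{L^2\to L^2}=\Oh(h^i).
\]
Since $h\le(h^2E)^{1/3}$, we obtain \eqref{genest}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} and Corollary \ref{cor}]
Let $E=h+|z|$, $R=(E/h)^{1/2}$ and $a(X)=h^{-1}(p_0+hp_1-z)(h^{1/2}X)$. For $E\le1$ the symbol $a$ satisfies \eqref{A1}. For small $h$, \eqref{H1} and \eqref{H3} give
\[
\Re a\ge|X|^2/C-CR^2,\qquad|\nabla a|\le C\langle X\rangle.
\]
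Thus Proposition \ref{local} applies to $Uu$. It shows that $u\in\Sc$, proves \eqref{mainest} for $p\le2$, and reduces the corollary to \eqref{mainest}.

By \eqref{H3}, $\Re p_0''>0$ near the origin, hence on $\{|p_0|\le\delta\}$ for small $\delta$. Also $|\nabla p_0|^2\le C|p_0|\le C(E+|p_0-z|)$. Theorem \ref{general} with $d=n$ now gives \eqref{mainest} for $p\ge2$.

If $p_1=0$ and $\p_\xi^2p_0$ is constant, then $\p_\xi^\beta a=0$ for $|\beta|\ge3$. Hence $a$ itself satisfies \eqref{A1}, \eqref{A2} and \eqref{A3} with $d=n$, uniformly in $z\in\C$. We conclude directly from Propositions \ref{local} and \ref{model}, using H\"older's inequality for $0<\theta<\frac1{n+1}$.
\end{proof}

\section{Proof of Theorem \ref{sharp}}\label{secsharp}

\subsection{The rotated harmonic oscillator}
The space $\mathcal E_l$ consists of the functions $f(e^{i\gamma/4}x)$, where $f$ is an eigenfunction of $-\Delta+|x|^2$ with eigenvalue $2l+n$, see \cite{Sj} and \cite{Da}. We may assume that $l$ is large. Define $R$ by $2l+n=2R^2\cos(\gamma/2)$. The eigenvalue equation becomes $a^wu=0$, where
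\begin{equation}\label{rot}
a=(|\xi|^2-R^2)+e^{i\gamma}(|x|^2-R^2).
\end{equation}
Since $|a|\asymp\big||\xi|^2-R^2\big|+\big||x|^2-R^2\big|$, the conditions \eqref{A1}, \eqref{A2}, \eqref{A3} hold with $d=n$, and $m\ge R/C$. The upper bound in (i) follows from the last statement of Proposition \ref{model} and H\"older's inequality.

For the lower bound, we first show that every normalized $u\in\mathcal E_l$ concentrates near $|x|=R$. Pairing the equation with $u$ gives $\|\nabla u\|_{L^2}=\|xu\|_{L^2}=R$. Pairing it with $(|x|^2-R^2)u$ and taking imaginary parts gives
\[
\sin\gamma\,\|(|x|^2-R^2)u\|_{L^2}^2=-2\Im(\nabla u,xu)\le2R^2.
\]
Hence $\int_\Sigma|u|^2\,dx\ge1/2$, where $\Sigma=\{x:||x|-R|\le2(\sin\gamma)^{-1/2}\}$. For $n=1$, H\"older's inequality gives $\|u\|_{L^p}\ge1/C$, as required.

Let $n\ge2$ and $R^{3/2}\le J\le l$. The space $\mathcal E_l$ is an orthogonal sum over $j\le l$, $j\equiv l\pmod2$, of the spherical harmonics of degree $j$ times a radial function depending on $j$ and $l$. Let $\mathcal E$ be the sum of the terms with $j\le J$, so that $\dim\mathcal E\asymp J^{n-1}$, and let
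\[
S=\max\{|u(x)|:x\in\Sigma,\ u\in\mathcal E,\ \|u\|_{L^2}=1\}.
\]
For an orthonormal basis $(e_i)$ of $\mathcal E$ we have $\sum|e_i|^2\le S^2$ on $\Sigma$. Integrating over $\Sigma$, we get
\begin{equation}\label{S}
S^2\ge\frac{\dim\mathcal E}{2|\Sigma|}\ge\frac1C\Big(\frac JR\Big)^{n-1}.
\end{equation}

Let the maximum be attained by $u$ at $t_0\omega_0$, where $t_0>0$ and $|\omega_0|=1$. The operators $x_i\p_j-x_j\p_i$ preserve $\mathcal E$ and have norm at most $J$ on it. By the definition of $S$, the angular derivatives of $u$ therefore satisfy $|\nabla_\omega u|\le CJS$ and $|\Delta_\omega u|\le CJ^2S$ on $\Sigma$. In particular, $|u(t_0\omega)|\ge S/2$ when $|\omega-\omega_0|\le1/(CJ)$.

For such $\omega$, let $f(t)=(t/t_0)^{(n-1)/2}u(t\omega)$. Writing the equation in polar coordinates and using $J\ge R^{3/2}$, we find that
\[
f''+R^2f=\Oh\big((R+J^2R^{-2})S\big)=\Oh(J^2R^{-2}S)\quad\text{when }t\omega\in\Sigma.
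\]
As long as $(t_0+2t)\omega\in\Sigma$, Duhamel's formula gives
\[
f(t_0)-2\cos(Rt)f(t_0+t)+f(t_0+2t)=\Oh(|t|J^2R^{-3}S).
\]
Hence $2|f(t_0+t)|+|f(t_0+2t)|\ge S/4$ for all $t$ of a suitable sign with $|t|\le R^3/(CJ^2)$. Thus $|u|\ge S/C$ on a set of measure at least $R^3J^{-2}(R/J)^{n-1}/C$, and by \eqref{S},
\[
\|u\|_{L^p}\ge(J/R)^{(n-1)\theta}(R^3/J^2)^{1/p}/C.
\]
The choices $J=R^{3/2}$ and $J=l\asymp R^2$ give $R^{(n-1)\theta/2}/C$ and $R^{n\theta-1/2}/C$. This proves (i).

\subsection{Concentrating at a turning point}
We shall use the following observation. Suppose that $\|u\|_{L^2}=1$, that each Schwartz seminorm of $u$ is bounded by a power of $1/h$, and that
\begin{equation}\label{quasi}
f=(\Op(p_0)-z)u=\Oh(h^\infty)\quad\text{in }\Sc(\R^n).
\end{equation}
The operator $v\mapsto-h^{-1}(v,u)f$ then has a Weyl symbol $p_1=\Oh(h^\infty)$ in $\Sc(\R^{2n})$. With this $p_1$ we have $Pu=zu$ exactly.

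Let $n=1$ and
\[
p_0=\xi^2+x^2+ix^2\xi\,\chi(x,\xi),
\]
where $\chi\in C_0^\infty(\R^2;\R)$ equals $1$ near $0$. This symbol satisfies \eqref{H1}, \eqref{H2} and \eqref{H3}. Put $t=h^{1/5}$ and $z=t^2$, and substitute $x=t+t^3y$, so that $hD_x=t^2D_y$. With $\chi$ replaced by $1$, the operator $\Op(p_0)-z$ becomes
\[
t^4(L_0+t^2L_1+t^4L_2),\qquad L_0=D_y^2+iD_y+2y,
\]
where $L_1$ and $L_2$ have the Weyl symbols $y^2+2iy\eta$ and $iy^2\eta$.

Let $\mathcal V\subset\Sc(\R)$ be the space of functions with Fourier transform $q(\eta)e^{i\eta^3/6-\eta^2/4}$, where $q$ is a polynomial. It is invariant under $y$ and $D_y$, and $L_0$ acts on it by $q\mapsto2iq'$. Thus $L_0$ maps $\mathcal V$ onto itself and annihilates the function $v_0$ given by $q=1$. We solve $L_0v_j=-L_1v_{j-1}-L_2v_{j-2}$ successively in $\mathcal V$, with $v_{-1}=0$, and take a Borel sum $v\sim\sum t^{2j}v_j$ in $\Sc$.

In the new variables, the symbol $ix^2\xi(\chi-1)$ vanishes for $|(y,\eta)|\le t^{-2}/C$. It is therefore $\Oh(t^{2N})$ in $S(\langle(y,\eta)\rangle^{N+3})$ for every $N$, and its quantization maps $v$ to $\Oh(h^\infty)$ in $\Sc$. Hence the $L^2$-normalization $u$ of $v((x-t)/t^3)$ satisfies \eqref{quasi}, and
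\[
\|u\|_{L^p}\asymp t^{-3\theta}=h^{-\theta/2}(z/h)^{\theta/6}.
\]
In dimension $n$, we take the sum of $n$ copies of $p_0$ in separate variables and the tensor product of $n$ copies of $u$. This gives \eqref{quasi} with $z=nh^{2/5}$ and
\begin{equation}\label{airy}
\|u\|_{L^p}\asymp h^{-n\theta/2}(z/h)^{n\theta/6}.
\end{equation}

\subsection{Completing the proof of (ii)}
Let first $d=n$. The second entry in the definition of $\rho_n(p)$ is attained by \eqref{airy}. The third and fourth are attained by $-h^2\Delta+e^{i\gamma}|x|^2$, by (i) and scaling, with $h=l^{-2}$. For $1\le p\le2$, the normalized Hermite function of order $l$ on $\R$ has $L^p$ norm comparable to $l^{-\theta/2}$, see \cite[Lemma 1.5.2]{Th}. Its rescaled tensor powers attain the first entry for $-h^2\Delta+|x|^2$, again with $h=l^{-2}$.

Now let $k=n-d\ge1$. Take a smooth function $g(x'',\xi'')\ge0$ that vanishes on the unit ball of $\R^{2k}$ and equals $|x''|^2+|\xi''|^2$ near infinity. Let $v_h(x'')=h^{-k/2}v(x''/h)$, where $\|v\|_{L^2}=1$ and $\hat v\in C_0^\infty(\{|\xi''|<1/2\})$. This function is microlocalized in $\{x''=0,\ |\xi''|\le1/2\}$, near which $g$ vanishes. Therefore
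\[
\Op(g)v_h=\Oh(h^\infty)\ \text{ in }\Sc,\qquad\|v_h\|_{L^p}\asymp h^{-k\theta}.
\]
We add $g$ to the principal symbol of the extremal example in dimension $d$ and multiply its eigenfunction by $v_h$. The product satisfies \eqref{quasi}, and its $L^p$ norm is at least $h^{-k\theta-d\theta/2}(|z|/h)^{\rho_d(p)}/C$. The new symbol has all the required properties, and Theorem \ref{sharp} is proved.

Finally, a symbol satisfying \eqref{H1}, \eqref{H2} and \eqref{H3} may equal a constant $z\ne0$ on an open set. A phase space translate of $v_h$, with $k=n$ and $\hat v$ of small support, then satisfies \eqref{quasi} and has $L^p$ norm comparable to $h^{-n\theta}$. For $p>2$ this exceeds the right hand side of \eqref{mainest} as $h\to0$, so the condition $|z|\le\delta$ cannot be omitted in general.

\end{document}
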